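\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\setenumerate{label={\normalfont(\textit{\roman*})},wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
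\renewcommand{\subset}{\subseteq}

\begin{document}

\title{Which sets of integer powers are generalised polynomial?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\geq2$. We show that $\{k^a : a\in A\}$ is the zero set of a generalised polynomial if and only if the well separated binary trees contained in $A$ have bounded depth. We also determine exactly which sets of exponents can replace $\NN_0$ in Konieczny's theorem on generalised polynomials that vanish at all powers of $k$. Finally, the zeros of such a generalised polynomial include an arithmetic progression of length $N^c$ below every large $N$, and for each $\varepsilon>0$ there is one with only $O(N^\varepsilon)$ zeros below $N$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A \emph{generalised polynomial} is a map $\NN\to\RR$ obtained from real polynomials by finitely many additions, multiplications and applications of the floor function. Its set of zeros is a \emph{generalised polynomial set}. The work of Bergelson and Leibman \cite{BL} describes these sets very well up to an error of density zero, but says little about those which have density zero themselves. Such sets include the Fibonacci numbers \cite{BK18} and the value sets of some other recurrences of Pisot or Salem type \cite{AK,BK23}. Sufficiently fast growth also produces examples.

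\begin{theorem}[{\cite[Thm.\ C]{BK18}}]\label{thm:BK}
If $\liminf_{n\to\infty}\log a_{n+1}/\log a_n>1$, then the set $\{a_n : n\geq1\}\subset\NN$ is generalised polynomial.
\end{theorem}

Fix an integer $k\geq2$. For $A\subset\NN_0$ and $E\subset\NN$ write
\[
k^A=\{k^a : a\in A\},\qquad \cM(E)=\{m\in\NN : mk^a\in E\text{ for infinitely many }a\}.
\]
The principal result in the opposite direction is due to Konieczny.

\begin{theorem}[{\cite[Thm.\ A]{Kon22}}]\label{thm:Kon}
If a generalised polynomial set $E$ contains $k^{\NN_0}$, then $\cM(E)$ is $\IP^*_+$. Hence $k^{\NN_0}$ is not generalised polynomial.
\end{theorem}

It is remarked in \cite{Kon22} that $\NN_0$ can be replaced by any central set. Central sets have positive Banach density, while Theorem \ref{thm:BK} concerns exponents which grow exponentially, so a wide range is left undecided. Moreover, Theorem \ref{thm:Kon} gives no rate of growth for $E$, and \cite[Question 1.5]{Kon22} asks if $E$ can have density zero.

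\subsection{New results}
We find the optimal hypothesis for each of the two conclusions of Theorem \ref{thm:Kon}. Let $\Phi\colon[0,\infty)\to[0,\infty)$ be non-decreasing. In a metric space, a \emph{$\Phi$-tree of depth $0$} is a singleton. A \emph{$\Phi$-tree of depth $r+1$} is a union of two $\Phi$-trees $T_1,T_2$ of depth $r$, its \emph{halves}, such that
\[
\dist(T_1,T_2)>\Phi\big(\max(\diam T_1,\diam T_2)\big).
\]
When $\Phi(x)=2x$ we simply speak of a \emph{tree}. A set has \emph{finite order} if the trees it contains have bounded depth. It is \emph{rich} if it contains $\Phi$-trees of every depth for every $\Phi$. Sets of exponents carry the usual metric. Finite order is modelled on the lacunary sets of finite order of Sj\"ogren and Sj\"olin \cite{SS} and on Bateman's splitting number \cite{Bat}.

\begin{alphatheorem}\label{thm:A}
Let $A\subset\NN_0$. The set $k^A$ is generalised polynomial if and only if $A$ has finite order.
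\end{alphatheorem}

\begin{alphatheorem}\label{thm:B}
Let $A\subset\NN_0$.
\begin{enumerate}
\item If $A$ is rich, then $\cM(E)-1$ is $\IP^*$ for every generalised polynomial set $E\supseteq k^A$.
\item If $A$ is not rich, then $\cM(E)$ has density zero for some generalised polynomial set $E\supseteq k^A$.
\end{enumerate}
\end{alphatheorem}

All $\IP$ sets and all sets of positive upper Banach density are rich, since they contain sets $a+\{0,u_1\}+\dots+\{0,u_r\}$ with each $u_i$ as large as we wish in terms of its predecessors. Thus Theorem \ref{thm:B} contains Theorem \ref{thm:Kon}, and shows that the translation implicit in $\IP^*_+$ can always be taken to be by $1$. Since $\IP^*_+$ sets have bounded gaps, no hypothesis weaker than richness will do.

Our next result determines how small $E$ can be in Theorem \ref{thm:Kon}. Its second part answers \cite[Question 1.5]{Kon22} in the affirmative.

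\begin{alphatheorem}\label{thm:C}
\begin{enumerate}
\item Let $a_1<a_2<\cdots$ be positive integers with $\gcd(a_n,a_{n+1})=a_{n+1}^{1-o(1)}$, for instance $a_n=k^n$. If a generalised polynomial set $E$ contains all $a_n$, then there is $c>0$ such that $E\cap[1,N]$ contains an arithmetic progression of length at least $N^c$ for all large $N$.
\item For each $\varepsilon>0$ there is a generalised polynomial set $E\supseteq k^{\NN_0}$ with $|E\cap[1,N]|=O(N^\varepsilon)$.
\end{enumerate}
\end{alphatheorem}

In particular, the factorials, the primorials and the Catalan numbers do not form generalised polynomial sets. Neither does $\{k^{b_n}\}$ when $b_n$ increases and $b_{n+1}/b_n\to1$. Behind these facts lies a statement about arbitrary integers, equipped with the metric
\[
\rho(m,n)=\log\frac{\max(m,n)}{\gcd(m,n)}.
\]
This is the logarithmic height of $m/n$. Note that $\rho(k^a,k^b)=|a-b|\log k$.

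\begin{alphatheorem}\label{thm:D}
For each generalised polynomial set $E$ there are $r\in\NN$ and $c>0$ with the following property. Let $Y\geq2$ and let $T\subset E$ be a tree of depth $r$ with respect to $\rho$, whose points are at mutual distances at least $\log Y$. Then there are $n\in T$, $w\in\NN$ and $\ell\geq Y^c$ such that
\[
n+uw\in E\ \text{ for all integers }|u|\leq\ell,\qquad\text{and}\qquad w/\gcd(n,w)\leq\ell^{1/c}.
\]
\end{alphatheorem}

As an application, we settle a case left open in the study of multiplicative generalised polynomials \cite[Sec.\ 1.3]{Kon24}.

\begin{corollary}\label{cor:primes}
The products of distinct elements of an infinite set of primes never form a generalised polynomial set.
\end{corollary}

\subsection{Future directions}
Theorem \ref{thm:D} applies to all sets of integers, but our constructions rely on expansions in a single base. We do not know the answer to the following question.

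\begin{question}
Is every subset of $\{2^a3^b : a,b\geq0\}$ of finite order with respect to $\rho$ generalised polynomial?
\end{question}

\subsection{Organisation}
Section \ref{sec:prelim} collects background. In Section \ref{sec:prep} we lift $E$ to a set of lattice points and find, inside any deep tree, distant clusters which satisfy the same polynomial relations. In Section \ref{sec:rigid} we show that these relations then hold along a large polynomial graph. Section \ref{sec:rec} finds new elements of $E$ on this graph, and Section \ref{sec:constr} contains the constructions.

The idea of letting Zariski closures stabilise and then studying their symmetries comes from \cite{Kon22} (see also \cite{BK18}). What is new here is that we work with finite sets and keep track of heights. This replaces the ultrafilter induction of \cite{Kon22}, and Theorem \ref{thm:Kon} is not used. The constructions build on the use of Liouville-type numbers in \cite{BK18} and on the encoding of a set of exponents in a real number in \cite{BK23}.

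\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\NN=\{1,2,\dots\}$, $\NN_0=\NN\cup\{0\}$ and $[N]=\{1,\dots,N\}$. For $x\in\RR^s$, $\{x\}$ is the coordinatewise fractional part and $\|x\|$ is the distance to $\ZZ^s$ in the supremum norm. A set is $\IP$ if it contains all finite sums of some infinite sequence in $\NN$, is $\IP^*$ if it meets every $\IP$ set, and is $\IP^*_+$ if it is a translate of an $\IP^*$ set. If $S$ is $\IP^*$ and $v\in\NN$, then $vS$ is $\IP^*$.

Generalised polynomial sets form an algebra. It contains the finite sets and the sets $\{n : \{n\alpha\}\in S\}$ with $\alpha\in\RR^s$ and $S$ semialgebraic (\cite[Lem.\ 1.2]{BK18}, \cite[Lem.\ 1.6]{BL}).

\subsection{Diophantine approximation}
Let $U_i\in\RR[s_0,\dots,s_{i-1}]$ $(1\leq i\leq e)$ be polynomials without constant terms. Given $s_0\in\ZZ$, we ask for integers $s_1,\dots,s_e$ with
\begin{equation}\label{eq:system}
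|s_i+U_i(s_0,\dots,s_{i-1})|<\delta\qquad(1\leq i\leq e).
\end{equation}

\begin{theorem}[\cite{FW}; see also \cite{BL}]\label{thm:FW}
For each $\delta>0$, the set of $s_0\in\NN$ for which \eqref{eq:system} is solvable is $\IP^*$.
\end{theorem}

We also need a classical power saving, which is a weak form of the main result of \cite{May}.

\begin{theorem}\label{thm:Weyl}
For each $D$ there is $c>0$ such that for all $N$ large in terms of $D$ and all $\theta_1,\dots,\theta_D\in\RR$ there is a positive integer $w\leq N$ with $\|\theta_lw^l\|\leq N^{-c}$ for $1\leq l\leq D$.
\end{theorem}

\begin{lemma}\label{lem:AP}
There are $c\in(0,1]$ and $N_0$, depending only on $e$ and a bound for the degrees of the $U_i$, with the following property. For each $N\geq N_0$ there is a positive integer $w\leq N$ such that \eqref{eq:system} is solvable with $\delta=N^{-c}$ whenever $s_0=uw$, $u\in\ZZ$, $|u|\leq N^c$.
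\end{lemma}
\begin{proof}
We find $w\leq N$ and polynomials $s_0(u)=wu$, $s_1(u),\dots,s_e(u)\in u\ZZ[u]$ of bounded degree such that all coefficients of $s_i(u)+U_i(s_0(u),\dots,s_{i-1}(u))$ are at most $N^{-c}$ in absolute value. The lemma then follows after decreasing $c$.

For $e=0$ take $w=1$. For $e\geq1$ apply the inductive assumption with $N^{1/2}$ in place of $N$, and write $U_e(s_0(u),\dots,s_{e-1}(u))=\sum_{l\geq1}\theta_lu^l$. For a small constant $\eta>0$, Theorem \ref{thm:Weyl} gives $w'\leq N^\eta$ with $\|\theta_lw'^l\|\leq N^{-c'\eta}$ for all $l$. Replace $u$ with $w'u$, and let the coefficients of $s_e$ be the integers nearest to $-\theta_lw'^l$. The earlier errors grow by a factor $N^{O(\eta)}$, which is acceptable for small $\eta$.
\end{proof}

\subsection{Trees}
The $2^b$ sets obtained by splitting a $\Phi$-tree $b$ times are its \emph{branches at level $b$}. As $\Phi$ is monotone, replacing the two halves with $\Phi$-trees of equal depth contained in them gives another $\Phi$-tree.

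\begin{lemma}\label{lem:trees}
\begin{enumerate}
\item If a $\Phi$-tree of depth $er$ is covered by $e$ sets, then one of them contains a $\Phi$-tree of depth $r$.
\item A tree of depth $rs$ contains a $\Phi$-tree of depth $r$ for $\Phi(x)=2^sx$.
\item Let $p_0,\dots,p_l$ be points with $\dist(p_i,p_{i+1})\leq\sigma$ and $\dist(p_0,p_l)\geq2\cdot9^r\sigma>0$. Then they contain a tree of depth $r$ with all mutual distances at least $\sigma$.
\item If $A\subset\NN_0$ contains no $\Phi$-tree of depth $r+1$, then there is $z\in A\cup\{0\}$ such that every $\Phi$-tree $T\subset A$ of depth $r$ lies within distance $\Phi(\diam T)+2\diam T$ of $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item It suffices to show that if a $\Phi$-tree of depth $a+b$ is covered by two sets, then the first contains one of depth $a$ or the second contains one of depth $b$. This is clear if $ab=0$. Otherwise, apply the statement for $(a,b-1)$ to both halves.
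\item If the halves are at distance $\Delta$, then the branches at level $s$ have diameter less than $2^{-s}\Delta$. Choose one such branch in each half and use induction on $r$.
\item We show that for each $j\leq r$, the closed ball of radius $9^j\sigma$ about any $p=p_i$ contains such a tree of depth $j$. For $j<r$, walking from $p$ towards the more distant endpoint, we find $p'$ with $7\cdot9^j\sigma\leq\dist(p,p')\leq8\cdot9^j\sigma$. The trees of depth $j$ around $p$ and $p'$ have diameters at most $2\cdot9^j\sigma$ and are at distance at least $5\cdot9^j\sigma$. Their union is as required.
\item Take $z$ in a $\Phi$-tree $T_0\subset A$ of depth $r$ and least diameter, or $z=0$ if there is none. The hypothesis gives $\dist(T,T_0)\leq\Phi(\diam T)$.\qedhere
\end{enumerate}
\end{proof}

\begin{example}
The squares have infinite order by (\textit{iii}). They are not rich, since they contain no $\Phi$-tree of depth $2$ for $\Phi(x)=x^2$. The integers with at most $s$ non-zero binary digits have finite order. Indeed, a tree of depth $r+2$ in $\NN_0$ has a half inside some interval $[x,3x/2)$, and hence a branch of depth $r$ inside some $[2^i,2^{i+1})$. Now delete the leading digit and use induction on $s$.
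\end{example}

\section{Preparatory results}\label{sec:prep}

\subsection{Coordinates}
\textit{Throughout Sections \ref{sec:prep}--\ref{sec:rec}, $E$ is a fixed generalised polynomial set.}

Introduce one variable for each floor in a formula for $E$. This gives $d\geq1$ and polynomials $P_i\in\RR[y_0,\dots,y_{i-1}]$ $(1\leq i\leq d)$ and $F\in\RR[y_0,\dots,y_d]$ with the following property. Put $x_i=y_i+P_i$. For each $n\in\NN$ there is a unique point $\pp_n\in\ZZ^{d+1}$ at which $y_0=n$ and $0\leq x_i<1$ for all $i$, given by $y_i=-\lfloor P_i\rfloor$, and $E=\{n : F(\pp_n)=0\}$. Consequently,
\begin{equation}\label{eq:member}
\pp\in\ZZ^{d+1},\quad y_0(\pp)>0,\quad F(\pp)=0,\quad 0\leq x_i(\pp)<1\ \ (1\leq i\leq d)\quad\Longrightarrow\quad y_0(\pp)\in E.
\end{equation}

Give the variables positive integer weights $\omega_i$, with $\omega_0=1$ and $\omega_i$ at least the weighted degree of $P_i$. From now on degrees are weighted. Fix $D\geq\max(\omega_0,\dots,\omega_d,\deg F)$, let $\cP$ be the space of real polynomials of degree at most $D$, and put $M=\dim\cP$. Implied constants may depend on $d$, the weights and $D$.

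A \emph{triangular coordinate system} is a tuple $(z_0,\dots,z_d)$, where $z_0$ is a positive multiple of $y_0$ and, for $i\geq1$, $z_i-y_i$ is a polynomial in $y_0,\dots,y_{i-1}$ of degree at most $\omega_i$. Any two such systems are related by formulae of the same shape, so $\cP$ is the same in all of them. For $q\in\NN$, two examples are
\[
y^q=(y_0/q,y_1,\dots,y_d),\qquad x^q=(y_0/q,x_1,\dots,x_d).
\]
The first detects integrality and the second detects size. The next lemma, an analogue of reduction to a fundamental domain of a nilmanifold, provides a system which does both.

\begin{lemma}\label{lem:coord}
For each $q\in\NN$ there is a triangular system $z^q$, with $z^q_0=y_0/q$, such that:
\begin{enumerate}
\item the formulae relating $z^q$ and $y^q$, in both directions, have integer coefficients;
\item the formulae relating $z^q$ and $x^q$, in both directions, have coefficients $O(1)$;
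\item the restriction of $z^q$ to the hyperplane $y_0=0$ does not depend on $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $z_0,\dots,z_{i-1}$, express $P_i$ in these coordinates. Write it as $Z_i+Z_i'$ by taking the integer and fractional parts of the coefficients, and put $z_i=y_i+Z_i$. Then $x_i=z_i+Z_i'$, and all three properties follow by induction on $i$.
\end{proof}

\subsection{Clusters}
For finite $Q\subset E$ and $f\in\cP$, put
\[
\cI(Q)=\{f\in\cP : f(\pp_n)=0\text{ for all }n\in Q\},\qquad \|f\|_Q=\max_{n\in Q}|f(\pp_n)|.
\]
Note that $F\in\cI(Q)$. We call $Q$ \emph{solid} if among any $2d$ subsets which cover $Q$ there is one, $Q'$, with $\cI(Q')=\cI(Q)$. For $H\geq2$, we call a non-empty $Q$ an \emph{$H$-cluster} if $\max Q\leq H\gcd Q$. A number is \emph{small} if it is rational with numerator and denominator at most $H^{O(1)}$ in absolute value. Finally, let $\cB=\{x_i,\,1-x_i : 1\leq i\leq d\}$. Functions in $\cB$ are non-negative at every $\pp_n$.

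\begin{lemma}\label{lem:cluster}
Let $Q$ be an $H$-cluster and $q=\gcd Q$.
\begin{enumerate}
\item In the system $z^q$, the points $\pp_n$ $(n\in Q)$ have small integer coordinates, and $\cI(Q)$ is the kernel of an $M\times M$ matrix with small integer entries.
\item If $Q'\subset Q$, $\cI(Q')=\cI(Q)$ and $f\in\cP$, then there is $f^*\in f+\cI(Q)$ whose coefficients in the system $x^q$ are at most $H^{O(1)}\|f\|_{Q'}$ in absolute value.
\item If $Q$ is solid, then there is $n\in Q$ with $f(\pp_n)\geq H^{-O(1)}\|f\|_Q$ for all $f\in\cB$. We call $n$ a \emph{pivot} of $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim of (\textit{i}) follows from Lemma \ref{lem:coord}. For the second, use as rows a maximal independent set of evaluations at the points $\pp_n$, together with zero rows.

For (\textit{ii}), choose these evaluations in $Q'$, pick a non-zero maximal minor, and solve for $f^*$ by Cramer's rule. The minor is a non-zero integer, so the bound holds in the system $z^q$, and hence in $x^q$.

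By (\textit{ii}) there is $C_0=O(1)$ with $\|f\|_Q\leq H^{C_0}\|f\|_{Q'}$ whenever $\cI(Q')=\cI(Q)$. Hence none of the sets $Q_f=\{n\in Q : f(\pp_n)<H^{-C_0}\|f\|_Q\}$, $f\in\cB$, has $\cI(Q_f)=\cI(Q)$. If $Q$ is solid, they cannot cover it, which proves (\textit{iii}).
\end{proof}

\begin{lemma}\label{lem:stab}
For each $b\in\NN$ there is $r=O_b(1)$ such that, for any metric and any $\Phi$, each $\Phi$-tree of depth $r$ in $E$ contains a $\Phi$-tree $T$ whose branches $Q$ at level $b$ are solid, satisfy $\cI(Q)=\cI(T)$, and are not singletons.
\end{lemma}
\begin{proof}
Put $r_0=0$, $r_{j+1}=2dr_j+b$ and $r=r_M$. Let $\kappa_j$ be the least codimension of $\cI(T')$ over all $\Phi$-trees $T'$ of depth $r_j$ inside the given one. Since $1\leq\kappa_0\leq\dots\leq\kappa_M\leq M$, we have $\kappa_j=\kappa_{j+1}$ for some $j$. Let $T$ attain $\kappa_{j+1}$. Then $\cI(T')=\cI(T)$ for every $\Phi$-tree $T'\subset T$ of depth $r_j$. The branches at level $b$ have depth $2dr_j$, so the first two claims follow from Lemma \ref{lem:trees}(\textit{i}). The last holds because $y_0-n\in\cI(\{n\})$ does not vanish on any other branch.
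\end{proof}

\section{Rigidity theorem}\label{sec:rigid}

Let $z$ be a triangular system and let $0\in\Omega\subset\{0,\dots,d\}$. A \emph{graph} with \emph{free indices} $\Omega$ is a set of the form
\[
\Gamma=\big\{z_i=G_i\big((z_j)_{j\in\Omega,\,j<i}\big)\text{ for all }i\notin\Omega\big\}\subset\RR^{d+1},
\]
where the $G_i$ are polynomials of degree $O(1)$. They are determined by $\Gamma$ and $z$. We say that $\Gamma$ is \emph{small in $z$} if their coefficients are small.

If $z'$ is another triangular system with $z_0'=z_0$, then successive substitution shows that $\Gamma$ is also a graph in $z'$, with the same free indices. The new coefficients are fixed integer polynomials in the old ones and in the coefficients of the change of coordinates.

\begin{theorem}\label{thm:rigid}
There is $C_1=O(1)$ with the following property. Let $Q_1,\dots,Q_J$ be $H$-clusters with the same space $\cI=\cI(Q_j)$, put $q_j=\gcd Q_j$, and suppose that $\rho(q_1,q_2)\geq C_1\log H$. Then each $\pp_n$ with $n\in\bigcup_jQ_j$ lies on a graph $\Gamma$ on which all elements of $\cI$ vanish, and which is small in every one of the systems $z^{q_1},\dots,z^{q_J}$.
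\end{theorem}

Call a vector field $X$ \emph{triangular} if, for $0\leq i\leq d$, $Xy_i$ is a polynomial in $y_0,\dots,y_{i-1}$ of degree at most $\omega_i$. In particular $Xy_0$ is constant. This notion is the same in all triangular systems. Triangular fields form a Lie algebra of nilpotent operators on $\cP$, and their flows are given by
\begin{equation}\label{eq:flow}
f\circ\exp(tX)=\sum_{l<M}\frac{t^l}{l!}X^lf\qquad(f\in\cP).
\end{equation}
Under the assumptions of Theorem \ref{thm:rigid}, let $\fh$ be the Lie algebra of triangular fields with $X\cI\subset\cI$. Let $\mathcal H$ be the connected Lie group generated by their flows.

\begin{lemma}\label{lem:field}
If $C_1$ is large enough, then there is $X\in\fh$ with $Xy_0=1$.
\end{lemma}
\begin{proof}
Let $\cI_j$ be the space $\cI$ written in the system $z^{q_j}$. By Lemma \ref{lem:cluster}, $\cI_j=\ker A_j$ for a matrix $A_j$ with small integer entries. Let $\mathcal G$ be the Lie group of maps $\gamma$ of the form
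\[
\gamma(z)_0=\lambda(\gamma)z_0,\qquad\gamma(z)_i=z_i+z_0B_i(z_0,\dots,z_{i-1})\quad(1\leq i\leq d),
\]
where $\lambda(\gamma)>0$ and $\deg(z_0B_i)\leq\omega_i$. Put
\[
\Sigma=\{\lambda(\gamma) : \gamma\in\mathcal G,\ \cI_2\circ\gamma=\cI_1\}.
\]
By Lemma \ref{lem:coord}(\textit{iii}), the transition from $z^{q_1}$ to $z^{q_2}$ belongs to $\mathcal G$. Hence $q_1/q_2\in\Sigma$.

The statement $\lambda\in\Sigma$ is a first-order formula in $\lambda$ and the entries of $A_1,A_2$, depending only on $d$, the weights and $D$. By Tarski--Seidenberg quantifier elimination \cite{BCR}, its truth is determined by the signs of finitely many fixed polynomials with integer coefficients. After substituting $A_1,A_2$, each becomes either zero or a polynomial in $\lambda$ with small integer coefficients, whose rational roots are small. The number $q_1/q_2$ has height at least $H^{C_1}$, so it is not such a root if $C_1$ is large. Thus $\Sigma$ contains a neighbourhood of $q_1/q_2$.

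It follows that $\lambda$ takes uncountably many values on the stabiliser of $\cI_1$ in $\mathcal G$. This is a closed subgroup with countably many components, so it contains a one-parameter subgroup $\gamma_t$ with $\lambda(\gamma_t)=e^t$. Its generator has the form $z_0X'$, with $X'$ triangular and $X'z_0=1$. If $f\in\cI$, then $z_0X'f\in\cI$. Since $z_0(\pp_n)\neq0$ for $n\in Q_1$, we get $X'f\in\cI$. Take $X=X'/q_1$.
\end{proof}

The next lemma is the Chevalley--Rosenlicht parametrisation of unipotent orbits (cf.\ \cite[Sec.\ 3.1]{CG}), with heights recorded.

\begin{lemma}\label{lem:orbit}
If $\pp$ has small coordinates in the system $z^{q_j}$, then the orbit $\mathcal H\pp$ is a graph which is small in that system.
\end{lemma}
\begin{proof}
We work in $z^{q_j}$. The space $\fh$ is cut out by $O(1)$ linear equations with small coefficients, so it has a small basis. Gaussian elimination gives a set $\Omega=\{i_0<\dots<i_e\}$ and fields $X_i\in\fh$ $(i\in\Omega)$ with small coefficients such that the vectors $X_i(\pp)$ form a basis of $\{X(\pp) : X\in\fh\}$, and the first non-zero entry of $X_i(\pp)$ is a $1$ in position $i$. By Lemma \ref{lem:field}, $0\in\Omega$. For $t\in\RR^\Omega$ put
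\[
\varphi(t)=\exp(t_{i_0}X_{i_0})\circ\dots\circ\exp(t_{i_e}X_{i_e})(\pp).
\]
By \eqref{eq:flow}, $\varphi$ is a polynomial map of bounded degree with small coefficients.

Suppose that a point agrees with $\pp$ in the coordinates preceding $i\in\Omega$. By triangularity, $\exp(t_iX_i)$ fixes those coordinates and adds $t_i$ to the $i$-th. Hence $\varphi(t)_i$ depends only on the $t_l$ with $l\leq i$, and for $i\in\Omega$ it equals $t_i$ plus a polynomial in the earlier $t_l$. Solving for $t$, we see that $\varphi$ is an embedding whose image is a small graph.

The orbit $\mathcal H\pp$ is a connected immersed manifold of dimension $|\Omega|$, so the image of $\varphi$ is open in it. The image is also closed in $\RR^{d+1}$. It is therefore the whole orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $n\in Q_j$ and $\Gamma=\mathcal H\pp_n$. Elements of $\cI$ vanish on $\Gamma$ by \eqref{eq:flow}, and $\Gamma$ is a small graph in $z^{q_j}$ by Lemma \ref{lem:orbit}. The point $\pp\in\Gamma$ whose free $z^{q_j}$-coordinates are all zero is small in $z^{q_j}$ and lies in the hyperplane $y_0=0$. By Lemma \ref{lem:coord}(\textit{iii}), it has the same coordinates in every $z^{q_l}$. Apply Lemma \ref{lem:orbit} to $\Gamma=\mathcal H\pp$ in each of these systems.
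\end{proof}

We record a consequence. Each $f\in\cP$ restricts to $\Gamma$ as
\[
f|_\Gamma=\sum_{a=0}^{D'}y_0^a\,\phi_a,
\]
where $D'=O(1)$ and the $\phi_a$ are uniquely determined polynomials of bounded degree in the variables $x_i$, $i\in\Omega\setminus\{0\}$. Write $|\phi_a|$ for the largest absolute value of a coefficient of $\phi_a$. By Lemma \ref{lem:coord}(\textit{ii}), the equations of $\Gamma$ in the system $x^{q_l}$ have coefficients at most $H^{O(1)}$. Applying Lemma \ref{lem:cluster}(\textit{ii}) to $Q_l$ and noting that $f^*=f$ on $\Gamma$, we obtain
\begin{equation}\label{eq:coeff}
|\phi_a|\,q_l^a\leq H^{O(1)}\|f\|_{Q_l}\qquad(0\leq a\leq D',\ 1\leq l\leq J).
\end{equation}

\section{Recurrence}\label{sec:rec}

\subsection{Arithmetic progressions}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $r'$ be given by Lemma \ref{lem:stab} for $b=1$. Let $K=2^s$ be a large constant and put $r=r's$. Lemmas \ref{lem:trees}(\textit{ii}) and \ref{lem:stab} give solid sets $Q_1,Q_2\subset T$, each with at most $2^{r'}$ elements, such that $\cI(Q_1)=\cI(Q_2)$ and
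\[
\dist(Q_1,Q_2)>K\Delta,\qquad\text{where }\Delta=\max_j\diam Q_j\geq\log2.
\]
Put $q_j=\gcd Q_j$, and assume without loss of generality that $q_1\leq q_2$. For $n\in Q_j$, the quotient $n/q_j$ divides $\prod_{n'\in Q_j}n/\gcd(n,n')$. So $Q_1,Q_2$ are $H$-clusters with $H=\exp(2^{r'}\Delta)$. Put $g=\gcd(q_1,q_2)$ and $R=q_2/g$. For large $K$,
\[
\log R=\rho(q_1,q_2)\geq\dist(Q_1,Q_2)-2\log H\geq\tfrac12\dist(Q_1,Q_2).
\]
Hence $R\geq Y^{1/2}$, and by the choice of $K$ we may assume that $R$ exceeds any given fixed power of $H$. Let $n$ be a pivot of $Q_2$, and let $\Gamma\ni\pp_n$ be the graph from Theorem \ref{thm:rigid}.

We first consider the inequalities in \eqref{eq:member}. By \eqref{eq:coeff} with $l=2$ and the definition of a pivot, there is $\delta\in(0,1/2]$ with $\delta^{-1}\leq H^{O(1)}$ and the following property. If $\pp\in\Gamma$ and
\begin{equation}\label{eq:close}
|y_0(\pp)-n|\leq\delta q_2,\qquad|x_i(\pp)-x_i(\pp_n)|\leq\delta\quad(i\in\Omega\setminus\{0\}),
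\end{equation}
then $f(\pp)\geq f(\pp_n)/2$ for all $f\in\cB$. Thus $y_0(\pp)>0$ and $0\leq x_i(\pp)<1$ for all $1\leq i\leq d$.

Next we consider integrality. By Lemma \ref{lem:coord}(\textit{i}), for $j=1,2$ the equations of $\Gamma$ in the system $y^{q_j}$ have a common denominator $v_j\leq H^{O(1)}$. Rescaling $y_0$, we see that the denominators of its equations in the system $y^g$ divide $v_j(q_j/g)^{O(1)}$ for both values of $j$. As $q_1/g$ and $q_2/g$ are coprime, they divide $v=v_1v_2$. For $s\in\ZZ^\Omega$ let $\pp(s)$ be the point of $\Gamma$ with
\[
y_0=n+vgs_0,\qquad y_i=y_i(\pp_n)+vs_i\quad(i\in\Omega\setminus\{0\}).
\]
Its free $y^g$-coordinates are congruent modulo $v$ to those of $\pp_n$, so $\pp(s)\in\ZZ^{d+1}$. Moreover,
\begin{equation}\label{eq:U}
x_i(\pp(s))-x_i(\pp_n)=v\big(s_i+U_i(s)\big)\qquad(i\in\Omega\setminus\{0\}),
\end{equation}
where $U_i$ is a polynomial of bounded degree in the $s_l$ with $l<i$, without constant term.

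Apply Lemma \ref{lem:AP} with $N=R^{1/4}$, obtaining $c_0>0$ and $w_0\leq N$. Put $\ell=N^{c_0}$ and $w=vgw_0$. For large $K$ we have $vN^{-c_0}\leq\delta$ and $vgN^2\leq\delta q_2$. So for each integer $|u|\leq\ell$ there is $s$ with $s_0=uw_0$ such that $\pp(s)$ satisfies \eqref{eq:close}. Since $F$ vanishes on $\Gamma$, \eqref{eq:member} gives $n+uw\in E$. Finally, $w/\gcd(n,w)\leq vw_0\leq R$, and we can take $c=c_0/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}, necessity]
If $A$ has infinite order, then $k^A$ contains trees of every depth with respect to $\rho$. If $k^A$ were generalised polynomial, Theorem \ref{thm:D} with $Y=2$ would give three distinct powers of $k$ in arithmetic progression. This is impossible, as the largest would be at least twice the middle one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(\textit{i})]
Let $a_l$ be the last term not exceeding $N/2$. The hypothesis gives $a_l\geq N^{1-o(1)}$, and $\rho(a_i,a_{i+1})=o(\log N)$ uniformly for $i<l$. For large $N$, Lemma \ref{lem:trees}(\textit{iii}) therefore applies to $a_1,\dots,a_l$, with $r$ as in Theorem \ref{thm:D} and $\sigma=(\log N)/(4\cdot9^r)$. Apply Theorem \ref{thm:D} with $Y=e^\sigma$. The resulting progression has positive terms and centre at most $N/2$, so it lies in $[1,N]$.
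\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:primes}]
Suppose that the set $E$ of such products is generalised polynomial. Put $T_0=\{1\}$ and $T_{i+1}=T_i\cup p_iT_i$, where the $p_i$ are sufficiently large and rapidly increasing primes from the given set. Then $T_r$ satisfies the assumptions of Theorem \ref{thm:D} with $Y$ as large as we wish. Every prime $p\leq\sqrt\ell$ divides $w/\gcd(n,w)$, since otherwise some term of the progression would be divisible by $p^2$. Hence $\prod_{p\leq\sqrt\ell}p\leq\ell^{1/c}$, which is false for large $\ell$.
\end{proof}

\subsection{Multiples of powers}
We now move along $\Gamma$ multiplicatively. To preserve the signs of the functions in $\cB$, we need a scale at which a single power of $y_0$ dominates each of them.

\begin{proof}[Proof of Theorem \ref{thm:B}(\textit{i})]
Put $J=2dD'+2$, with $D'$ as in \eqref{eq:coeff}.

\emph{Step 1. There is $H$ such that for every $R$, the set $k^A$ contains solid $H$-clusters $Q_1,\dots,Q_J$ with the same space $\cI$ and with $q_{j+1}\geq Rq_j$.}

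Suppose not. Then for each $L\in\NN$ the statement fails for $H=k^L$ and some $R=R(L)$. Choose a non-decreasing $\Phi$ with $k^{\Phi(L)}\geq R(L)$ for all $L$, and measure distances between exponents. Since $A$ is rich, we can apply Lemma \ref{lem:stab} with $b=J-1$.

Among the branches at level $b$, pick one of the largest diameter $L$. At each of the $b$ splittings leading to it, pick one further branch at level $b$ from the other half. Any two of these $J$ branches are separated at a splitting in which one half has diameter at least $L$, so they are at distance greater than $\Phi(L)$. They are $k^L$-clusters, and each has its least element as its greatest common divisor. This contradicts the choice of $R(L)$.

From now on $H$ is fixed, implied constants may depend on it, and $R$ is large.

\emph{Step 2. Choice of the cluster.} For each $j$, take a pivot $n_j\in Q_j$ and the graph $\Gamma_j\ni\pp_{n_j}$ from Theorem \ref{thm:rigid}. For $f\in\cB\setminus\cI$, write $f|_{\Gamma_j}=\sum_ay_0^a\phi_{j,a}$ and $\mu_j=\|f\|_{Q_j}>0$. Call $a$ \emph{significant} for $(f,j)$ if $|\phi_{j,a}|q_j^a\geq R^{-1/3}\mu_j$. In this case \eqref{eq:coeff} gives
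\[
\mu_l\gg R^{-1/3}(q_l/q_j)^a\mu_j\qquad(1\leq l\leq J).
\]
Suppose that $j<l$, that $a$ is significant for $(f,j)$, and that $a'$ is significant for $(f,l)$. Multiplying the two inequalities gives $(q_l/q_j)^{a-a'}\ll R^{2/3}$, so $a\leq a'$. Hence, for each $f$, at most $D'$ indices $j$ have more than one significant exponent. We can thus choose $j\geq2$ which has at most one for every $f\in\cB\setminus\cI$. Put $n=n_j$, $q=q_j$ and $\Gamma=\Gamma_j$, and note that $n\geq R$.

\emph{Step 3. Inequalities.} Let $m\in\NN$, and let $\pp\in\Gamma$ satisfy
\begin{equation}\label{eq:close2}
y_0(\pp)=mn,\qquad|x_i(\pp)-x_i(\pp_n)|\leq\delta\quad(i\in\Omega\setminus\{0\}),
\end{equation}
where $\delta\leq1$. For $f\in\cB\setminus\cI$, let $a$ be the significant exponent, or $a=0$ if there is none. The polynomial $\psi=n^a\phi_{j,a}/\mu_j$ has coefficients $O(1)$, and
\[
f(\pp)/\mu_j=m^a\psi(\pp)+O_m(R^{-1/3}).
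\]
Since $n$ is a pivot, the case $\pp=\pp_n$ gives $\psi(\pp_n)\gg1$. So we can fix $\delta>0$, independent of $R$ and $m$, such that \eqref{eq:close2} implies $f(\pp)>0$ once $R$ is large in terms of $m$. Any element of $\cB\cap\cI$ is one of the $x_i$ and vanishes on $\Gamma$. Thus $0\leq x_i(\pp)<1$ for all $1\leq i\leq d$.

\emph{Step 4. Integer points.} As $\Gamma$ is small in $z^q$, its equations in this system have a common denominator $v$ which can be chosen independently of $R$. For $s\in\ZZ^\Omega$ let $\pp(s)\in\Gamma$ be given by
\[
y_0=(1+vs_0)n,\qquad z^q_i=z^q_i(\pp_n)+vs_i\quad(i\in\Omega\setminus\{0\}).
\]
Then $\pp(s)\in\ZZ^{d+1}$ and \eqref{eq:U} holds. This time the $U_i$ have coefficients $O(1)$, by Lemmas \ref{lem:coord}(\textit{ii}) and \ref{lem:cluster}(\textit{i}). Let $R\to\infty$ along a sequence on which $\Omega$ is constant and each $U_i$ converges to a polynomial $U_i^*$.

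By Theorem \ref{thm:FW}, the set $S$ of those $s_0\in\NN$ for which $|s_i+U_i^*(s)|<\delta/v$ $(i\in\Omega\setminus\{0\})$ is solvable in integers is $\IP^*$. Fix $s_0\in S$ and a solution $s$. For all large $R$ in our sequence, $\pp(s)$ satisfies \eqref{eq:close2} with $m=1+vs_0$, so $mn\in E$ by \eqref{eq:member}. Here $n\geq R$ is a power of $k$. Therefore $\cM(E)\supseteq1+vS$, and $vS$ is $\IP^*$.
\end{proof}

\section{Constructions}\label{sec:constr}

This section does not use the notation of Sections \ref{sec:prep}--\ref{sec:rec}.

\subsection{Recognisable families}
Call $G\subset\NN$ \emph{invariant} if $n\in G\Leftrightarrow kn\in G$ for all $n\in\NN$. Let $\sF$ be a family of pairs $(B,L)$ with $L\in\NN$ and $B\subset[k^L]$. We call $\sF$ \emph{recognisable modulo $G$} if there are a semialgebraic set $S\subset\RR^s$ and $C\in\NN$ such that for each $(B,L)\in\sF$ there is $\theta\in\RR^s$ with
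\[
B\subset\{n\in[k^L] : \{n\alpha\}\in S\}\subset B\cup G\qquad\text{whenever }\|\alpha-\theta\|\leq k^{-CL}.
\]
We omit $G$ if it is empty. By concatenating the vectors $\theta$, we may form unions and intersections of boundedly many of the tests $\{n\alpha\}\in S$.

\begin{lemma}\label{lem:robust}
Fix $C_0\in\NN$ and a semialgebraic set $S\subset\RR^{2+s}$ defined by integer polynomials. Consider all pairs $(B,L)$ with
\[
B=\{n\in[k^L] : (n,h,\{n\theta\})\in S\},
\]
where $h\in[k^{C_0L}]$ and $\theta\in\QQ^s$ has a common denominator at most $k^{C_0L}$. They form a recognisable family.
\end{lemma}
\begin{proof}
Put $N=k^L$ and $N_1=N^{C_0+2}$. For $n\leq N$ we have $n=\{n/N_1\}^2/\{n/N_1^2\}$ and $h=\{nh/N_1^2\}/\{n/N_1^2\}$. After adding three coordinates to $\theta$ and increasing $C_0$, we may thus assume that the condition involves only $\{n\theta\}$. Each defining polynomial $p$ satisfies $p(\{n\theta\})=0$ or $|p(\{n\theta\})|\geq N^{-C_1}$ for a constant $C_1$.

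Take $C_2$ large in terms of $C_1$, and $C_3$ large in terms of $C_2$. Add $2N^{-C_3}$ to each coordinate of $\theta$, and append a coordinate $2N^{-C_2}$. If $(\alpha,\alpha_0)$ is within $N^{-C_3}$ of the resulting vector, then $\{n\alpha\}=\{n\theta\}+O(N^{1-C_3})$, and $\tau=\{n\alpha_0\}$ lies in $[N^{-C_2},3N^{1-C_2}]$. So $p(\{n\theta\})$ is positive, zero or negative according as $p(\{n\alpha\})$ lies above, in or below $[-\tau,\tau]$.
\end{proof}

The conditions $n=h$ and $n<h$ allow us to add single points and to switch a test off. In particular, a union of two families recognisable modulo $G$ is recognisable modulo $G$. The next lemma runs many tests at once.

\begin{lemma}\label{lem:glue}
Let $\sF$ be recognisable modulo $G$, with data $S$ and $C$. Let $(B_j,L_j)\in\sF$ and $e_j\in\ZZ$ be finite or infinite sequences with $e_{j+1}-e_j>CL_j$. Then there is $\theta$ such that, whenever $m\in[k^{L_j}]$, $n=k^{e_j}m\in\NN$ and $\|\alpha-\theta\|\leq k^{-e_j-CL_j-1}$, we have
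\[
m\in B_j\ \Longrightarrow\ \{n\alpha\}\in S\ \Longrightarrow\ m\in B_j\cup G.
\]
\end{lemma}
\begin{proof}
Let $\theta_j\in[0,1)^s$ correspond to $(B_j,L_j)$, and let $\theta_j'$ be its truncation to $CL_j+1$ digits in base $k$. Put $\theta=\sum_jk^{-e_j}\theta_j'$. Then $\|k^{e_j}\theta-\theta_j\|\leq k^{-CL_j-1}$. Since $n$ is an integer, we may replace $\alpha$ with its integer translate nearest to $\theta$. Then $\|k^{e_j}\alpha-\theta_j\|\leq k^{-CL_j}$, and $n\alpha=m\cdot k^{e_j}\alpha$.
\end{proof}

\subsection{Lacunary blocks}
To use Lemma \ref{lem:glue}, we must first test whether $n$ lies in one of the blocks $k^{e_j}[k^{L_j}]$. We do this for blocks whose exponents move away geometrically from a centre $z$. Above $z$ we use a lacunary real number, and below $z$ a lacunary $k$-adic one.

\begin{lemma}\label{lem:blocks}
Fix integers $f\geq\Lambda\geq\max(11,4\log_2k)$ and a sign $\pm$, and put $f_j=f\Lambda^j$ for $j\geq0$. For integers $0\leq z\leq L$ there are sets $W\subset[k^L]$, forming a recognisable family, with
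\[
[k^L]\cap\bigcup_{j\geq0}k^{z\pm f_{j+1}}[k^{f_j}]\ \subset\ W\ \subset\ \bigcup_{j\geq0}k^{z\pm f_{j+1}}[k^{2f_j}].
\]
For the sign $+$ and any $z\geq0$, there is also a generalised polynomial set $W$ satisfying these inclusions with $\NN$ in place of $[k^L]$.
\end{lemma}
\begin{proof}
Write $t=n/k^z$.

\emph{The sign $+$.} Put $\xi=\sum_{i\geq1}k^{-f_i}$ and $\xi_j=\sum_{i=1}^jk^{-f_i}$. Then $\xi_{j+1}$ has exact denominator $k^{f_{j+1}}$, and $\eta_j=\xi-\xi_{j+1}$ lies in $[k^{-f_{j+2}},2k^{-f_{j+2}}]$. Define a generalised polynomial set $W$ by the conditions
\[
t\in\NN,\qquad t\geq k^{f_1},\qquad t^{\Lambda-2}\{t\xi\}<1.
\]
If $t=mk^{f_{j+1}}$ with $m\in[k^{f_j}]$, then $t^{\Lambda-1}\eta_j\leq2k^{-f_j}<1$, so $n\in W$.

Conversely, let $n\in W$ and choose $j\geq0$ with $k^{f_{j+1}/2}<t\leq k^{f_{j+2}/2}$. Then $t\eta_j<k^{-f_{j+1}}$, so $\{t\xi\}=\{t\xi_{j+1}\}+t\eta_j$. Since $\{t\xi\}<t^{-2}<k^{-f_{j+1}}$, we get $k^{f_{j+1}}\mid t$. Also $t^{\Lambda-1}<k^{f_{j+2}}$, whence $t\leq k^{f_{j+1}+2f_j}$.

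For $n\leq k^L$ this argument involves only indices with $f_{j+1}<2L$. It therefore remains valid if we keep only the terms of $\xi$ with $f_i\leq2\Lambda L$, and then Lemma \ref{lem:robust} applies with $h=k^z$.

\emph{The sign $-$.} Put $u_j=\sum_{i=0}^jk^{f_i}$, so that $k^{f_j}\leq u_j\leq2k^{f_j}$. Let $u=u_I$, where $f_I\geq z$. The numbers $\{tu^l\}$ do not depend on $I$, so we may assume that $I$ exceeds any given index. Let $W$ consist of those $n$ for which there is $\beta\geq k^f$ with
\[
\{tu^l\}=t\beta^l\qquad(0\leq l\leq\Lambda-2).
\]
Since $\beta=\{tu\}/t$, Lemma \ref{lem:robust} applies. If $t=m/k^{f_{j+1}}$ with $m\in[k^{f_j}]$, then $tu^l\equiv tu_j^l\pmod1$ and $tu_j^{\Lambda-2}\leq2^{\Lambda-2}k^{-f_j}<1$. So $n\in W$, with $\beta=u_j$.

Conversely, let $n\in W$, and write $t=a/b$ and $\beta=\nu/\mu$ in lowest terms. The number $a\beta^{\Lambda-2}$ is an integer less than $b$, so $\nu^{\Lambda-2}<b$. The condition for $l=1$ gives $b\mid\mu u-\nu$. As $\nu\geq k^f$, there is a largest $j\geq0$ with $k^{f_j}\leq\nu^{\Lambda/2}$, and then $\nu<k^{2f_j}$. Since $\mu<\nu$,
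\[
|\mu u_j-\nu|<2\nu k^{f_j}\leq\min\big(\nu^{\Lambda/2+2},k^{4f_j}\big)\leq\min\big(b,2^{f_{j+1}}\big).
\]
On the other hand, $b'=\gcd(b,k^{f_{j+1}})$ divides $\mu u_j-\nu$. All prime factors of $b$ divide $k$, so either $b'=b$ or $b'\geq2^{f_{j+1}}$. Hence $\nu=\mu u_j$, that is, $\mu=1$ and $\beta=u_j$.

Now $b$ divides $u-u_j$, which is $k^{f_{j+1}}$ times a number coprime to $k$. So $t=m/k^{f_{j+1}}$ with $m\in\NN$, and $tu_j^{\Lambda-2}<1$ gives $m\leq k^{2f_j}$.
\end{proof}

We will use the following observation. As $f$ ranges over the integers in $[\Lambda,\Lambda^2]$, the intervals $[\Lambda f,(\Lambda+1)f]$ cover $[\Lambda^2,\Lambda^3]$, and so do the intervals $[(\Lambda-1)f,\Lambda f]$. Therefore:
\begin{equation}\label{eq:cover}
\parbox{0.85\textwidth}{as $f\in[\Lambda,\Lambda^2]$, $j\geq0$ and the sign vary, the intervals $z\pm f_{j+1}+[0,f_j]$ cover all integers at distance at least $\Lambda^2$ from $z$.}
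\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}(\textit{ii})]
Take $z=0$, the sign $+$ and $\Lambda\geq2/\varepsilon$ in Lemma \ref{lem:blocks}. Let $E$ be the union of the sets $W$ for $f\in[\Lambda,\Lambda^2]$, together with the powers $k^a$, $a<\Lambda^2$. By \eqref{eq:cover}, $E$ contains all powers of $k$. Each $W$ has at most $\sum_{j:\,k^{f_{j+1}}\leq N}k^{2f_j}\leq2N^{2/\Lambda}$ elements up to $N$.
\end{proof}

\subsection{Inductive step}
Fix $\Phi$ and put $\Psi(x)=\Phi(x)+2x$. Let $\sF_r$ consist of the pairs $(k^A,L)$ where $A\subset\{0,\dots,L\}$ contains no $\Phi$-tree of depth $r$. Let $\sF_r'$ be defined by the weaker requirement that every $\Phi$-tree $T\subset A$ of depth $r$ has $\Psi(\diam T)>4L$. The family $\sF_0$ contains only empty sets, so it is recognisable.

\begin{proposition}\label{prop:step1}
Suppose that $\sF_r'$ is recognisable modulo an invariant set $G$. Then so is $\sF_{r+1}$. Moreover, if $A\subset\NN_0$ contains no $\Phi$-tree of depth $r+1$, then there is a generalised polynomial set $E$ with $k^A\subset E\subset k^A\cup G$.
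\end{proposition}
\begin{proof}
Let $C$ be the constant for $\sF_r'$, and take $\Lambda\geq2C+2$ as in Lemma \ref{lem:blocks}. Let $(k^A,L)\in\sF_{r+1}$, and let $z$ be given by Lemma \ref{lem:trees}(\textit{iv}). For $f\in[\Lambda,\Lambda^2]$ and a sign, put
\[
e_j=z\pm f_{j+1},\qquad L_j=2f_j,\qquad A_j=(A-e_j)\cap[0,L_j].
\]
The points of $e_j+A_j$ are at distance at least $(\Lambda-2)f_j>4L_j$ from $z$, so $(k^{A_j},L_j)\in\sF_r'$. Keep only those $j$ for which $[e_j,e_j+L_j]$ meets $[0,L]$. They satisfy $e_j\leq L$ and $L_j\leq2L$. Any of the numbers $e_i$ which exceeds $e_j$ does so by at least $(\Lambda-1)f_j>CL_j$.

Thus Lemma \ref{lem:glue} applies, after arranging the $e_j$ in increasing order, and its test tolerates errors up to $k^{-(2C+2)L}$ in $\alpha$. Intersect this test with the one for $W$. The accepted set contains $k^a$ for all $a\in A\cap\bigcup_j[e_j,e_j+f_j]$, and lies in $k^A\cup G$ because $G$ is invariant. Take the union over $f$ and the sign. By \eqref{eq:cover}, fewer than $2\Lambda^2$ elements of $k^A$ remain, and we add them one at a time.

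For the last claim, argue in the same way with the sign $+$ only, using all $j\geq0$, the generalised polynomial sets $W$, and $\alpha=\theta$. Only finitely many elements of $k^A$ remain to be added.
\end{proof}

\begin{proposition}\label{prop:step2}
If $\sF_r$ is recognisable modulo an invariant set $G$ of density zero, then $\sF_r'$ is recognisable modulo an invariant set $G'$ of density zero.
\end{proposition}
\begin{proof}
Let $C$ be the constant for $\sF_r$, put $P=C+3$, and let $(k^A,L)\in\sF_r'$. Bounded $L$ can be handled by listing points. So we may assume that there is a largest positive integer $\ell$ with $\Psi(\ell)\leq4L$. Note that $\ell\leq2L$ and $L<\Psi(\ell+1)$.

For $0\leq i<P$, put $e_j=(i+Pj)\ell$ and $A_j=(A-e_j)\cap[0,\ell]$, for those $j\geq0$ with $e_j\leq L$. Then $(k^{A_j},\ell)\in\sF_r$, so Lemma \ref{lem:glue} applies. Put $N_\ell=k^{P\ell}-1$. Intersect the resulting test with the set
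\[
W=\{n\in[k^L] : n=k^{i\ell}t,\ t\in\NN,\ t\equiv m\ (\mathrm{mod}\ N_\ell)\text{ for some }m\in[k^\ell]\},
\]
which is recognisable by Lemma \ref{lem:robust} with $h=k^\ell$. Take the union over $i$. Since $W$ contains all elements of $[k^L]$ in the blocks $k^{e_j}[k^\ell]$, all of $k^A$ is accepted. Accepted numbers inside the blocks lie in $k^A\cup G$. It remains to control those $n\in W$ which lie in no block.

For such $n$, write $t=k^at_0$ with $k\nmid t_0$. We claim that $t_0>k^{2\ell}$. Suppose not, and write $a=P\ell j+a'$ with $0\leq a'<P\ell$, so that $k^{a'}t_0\equiv m\pmod{N_\ell}$. If $k^{a'}t_0\leq N_\ell$, then $k^{a'}t_0=m$ and $n$ lies in a block. Otherwise $1\leq P\ell-a'\leq2\ell$. The two sides of the congruence $t_0\equiv k^{P\ell-a'}m$ then lie in $[k^{3\ell}]\subset[N_\ell]$, so they are equal, contradicting $k\nmid t_0$.

Let $G_\ell$ be the set of all numbers $k^at_0$, $a\geq0$, such that $k\nmid t_0$, $k^{2\ell}<t_0\leq k^{\Psi(\ell+1)}$, and $t_0$ is congruent modulo $N_\ell$ to an element of $k^{\NN_0}[k^\ell]$. We have shown that $n\in G_\ell$, so we can take $G'=G\cup\bigcup_{\ell\geq1}G_\ell$.

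Each $G_\ell$ is invariant, and it has density zero because it involves finitely many $t_0$. Its elements exceed $k^{2\ell}$ and occupy at most $P\ell k^\ell$ classes modulo $N_\ell\geq k^{2\ell}$. Hence $|G_\ell\cap[N]|\leq2P\ell k^{-\ell}N$ for all $N$. As $\sum_\ell\ell k^{-\ell}<\infty$, the set $G'$ has density zero.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:A}, sufficiency]
For $\Phi(x)=2x$ we have $\Psi(x)=4x$, and so $\sF_r'=\sF_r$. By Proposition \ref{prop:step1} with $G=\emptyset$ and induction, all of these families are recognisable. The last claim of that proposition shows that $k^A$ is generalised polynomial whenever $A$ has finite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(\textit{ii})]
Since $A$ is not rich, there are $\Phi$ and $r$ such that $A$ contains no $\Phi$-tree of depth $r+1$. Starting from $\sF_0$, apply Propositions \ref{prop:step2} and \ref{prop:step1} alternately. This gives an invariant set $G$ of density zero and a generalised polynomial set $E$ with $k^A\subset E\subset k^A\cup G$. Then $\cM(E)\subset k^{\NN_0}\cup G$, which has density zero.
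\end{proof}

\begin{thebibliography}{Kon24}

\bibitem[AK23]{AK} B.~Adamczewski and J.~Konieczny. Bracket words: a generalisation of Sturmian words arising from generalised polynomials. arXiv:2203.10814; \emph{Trans. Amer. Math. Soc.}, 376, 2023.

\bibitem[Bat09]{Bat} M.~Bateman. Kakeya sets and directional maximal operators in the plane. \emph{Duke Math. J.}, 147:55--77, 2009.

\bibitem[BCR98]{BCR} J.~Bochnak, M.~Coste, and M.-F. Roy. \emph{Real algebraic geometry}. Springer, 1998.

\bibitem[BK18]{BK18} J.~Byszewski and J.~Konieczny. Sparse generalised polynomials. \emph{Trans. Amer. Math. Soc.}, 370:8081--8109, 2018.

\bibitem[BK23]{BK23} J.~Byszewski and J.~Konieczny. Pisot numbers, Salem numbers, and generalised polynomials. arXiv:2302.06242.

\bibitem[BL07]{BL} V.~Bergelson and A.~Leibman. Distribution of values of bounded generalized polynomials. \emph{Acta Math.}, 198:155--230, 2007.

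\bibitem[CG90]{CG} L.~J. Corwin and F.~P. Greenleaf. \emph{Representations of nilpotent Lie groups and their applications. Part I}. Cambridge University Press, 1990.

\bibitem[FW88]{FW} H.~Furstenberg and B.~Weiss. Simultaneous diophantine approximation and IP-sets. \emph{Acta Arith.}, 49:413--426, 1988.

\bibitem[Kon22]{Kon22} J.~Konieczny. Generalised polynomials and integer powers. arXiv:1905.03374; \emph{J. Lond. Math. Soc.}, 105, 2022.

\bibitem[Kon24]{Kon24} J.~Konieczny. Multiplicative generalised polynomial sequences. arXiv:2403.17590.

\bibitem[May21]{May} J.~Maynard. Simultaneous small fractional parts of polynomials. \emph{Geom. Funct. Anal.}, 31:150--179, 2021.

\bibitem[SS81]{SS} P.~Sj\"ogren and P.~Sj\"olin. Littlewood--Paley decompositions and Fourier multipliers with singularities on certain sets. \emph{Ann. Inst. Fourier}, 31:157--175, 1981.

\end{thebibliography}

\end{document}
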